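\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\uu}{\mathbf u}
\newcommand{\xx}{\mathbf x}
\newcommand{\zz}{\mathbf z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{\sc Ideal fluid motions with pressure conserved in particles:\\ variable density in the plane and steady flows in space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The subject of this paper is the overdetermined system
\begin{equation}\label{main}
\rho\,\frac{d\uu}{dt}+\nabla p=0,\qquad \operatorname{div}\uu=0,\qquad \frac{d\rho}{dt}=0,\qquad \frac{dp}{dt}=0 .
\end{equation}
Here $\uu$ is the velocity, $\rho>0$ the density, $p$ the pressure, and $d/dt=\partial_t+\uu\cdot\nabla$. We assume $\nabla p\ne0$ throughout. A gas particle that keeps its pressure and entropy also keeps its density. So \eqref{main} describes all adiabatic gas motions with $dp/dt=0$, for any equation of state and any distribution of entropy.

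L.\,V.~Ovsyannikov \cite{Ov} posed the compatibility problem for \eqref{main} with constant $\rho$. In the plane it is treated in the Lagrangian coordinates of \cite{NC}, which we adapt to variable density. Put $z=x_1+ix_2$, let $\eta=p$, and choose the second particle label $\xi$ so that $\rho\,dx_1\wedge dx_2=d\xi\wedge d\eta$. Then \eqref{main} becomes
\begin{equation}\label{lag}
z_\xi=iz_{tt},\qquad \alpha_t=0,\qquad\text{where }\ \alpha=\Im(\bar z_\xi z_\eta)\neq0 .
\end{equation}
Conversely, a solution of \eqref{lag} and any function $p(\eta)$ with $p'\alpha>0$ give a solution of \eqref{main} with $\rho=p'(\eta)/\alpha$.

After the work of M.\,V.~Neshchadim and A.\,P.~Chupakhin \cite{NC} and S.\,V.~Khabirov \cite{Kh}, the constant-density case $\alpha=1$ was settled by Yu.\,V.~Shan'ko \cite{Sh}. He showed that its solutions are those of three passive systems, which contain respectively the equations $z_{ttt}=0$, $z_{ttt}=iN(\eta)z_{tt}$, and $z_{tttt}=2ikz_{ttt}+(k^2+m)z_{tt}$ with real constants $k,m$. He also integrated all three. The same trajectories serve for any density $\rho=\rho(p)$, as M.-L.~Dubreil-Jacotin \cite{DJ} observed for Gerstner's wave.

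In space the problem is open even for steady flows \cite{RS}. Steady solutions include the equilibria of D.~Palumbo \cite{Pa}, the compactly supported flows of A.\,V.~Gavrilov \cite{Ga}, and the helical solutions of W.\,K.~Schief \cite{Sc}. D.~Peralta-Salas and R.~Slobodeanu \cite{PS} recently proved axial symmetry for analytic steady solutions in bounded domains, under conditions on the boundary.

We prove three results.
\begin{itemize}
\item Theorem \ref{t1} classifies the plane solutions with no assumption on the density. Besides Shan'ko's motions there are exactly six further families, all explicit.
\item Theorem \ref{t2} shows that a smooth steady flow in space has a continuous Euclidean symmetry locally if its speed is a function of the pressure, and is axisymmetric if its isobaric surfaces are compact.
\item Theorem \ref{t3} gives steady analytic flows with no continuous symmetry, so these hypotheses cannot simply be dropped.
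\end{itemize}
The general unsteady problem in space is not solved here.

System \eqref{lag} admits the group $\Gamma$ generated by Galilean transformations, rotations, shifts and reversal of time, the reflection $(z,\xi)\to(\bar z,-\xi)$, the dilations $z\to cz$ and $(t,\xi)\to(ct,c^2\xi)$, and the relabellings $\xi\to\xi+f(\eta)$, $\eta\to g(\eta)$.

\section{Compatibility analysis of the plane system}

All functions are $C^\infty$. In this section we work near points of an open dense set. Thus each of the finitely many functions whose vanishing matters is taken to be either identically zero or nowhere zero.

Following \cite{Sh}, we regard $\varphi=z_\xi$ and $\psi=z_\eta$ as two solutions of the Schr\"odinger equation with a prescribed skew product, and look for an ordinary differential equation in $t$. The first lemma allows a potential, which will be needed in Section 3.

\begin{lemma}\label{l1}
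Let $\zz=(\varphi,\psi)$ satisfy $\zz_\xi=i\zz_{tt}+iV\zz$ with $V$ real. Suppose that $\alpha=\Im(\bar\varphi\psi)\ne0$ and $\alpha_t=0$. Then
\begin{equation}\label{frame}
\zz_t=i\mu\zz+Q\bar\zz
\end{equation}
with $\mu$ real and $Q$ complex. With $m=|Q|^2$, we have
\begin{gather}
\alpha_\xi=-2\mu_t\alpha,\qquad \mu_{tt}=0,\qquad \mu_\xi+2\mu\mu_t=(2m+V)_t,\label{mu}\\
Q_\xi=iQ_{tt}+2\mu Q_t+2i(m-\mu^2+V)Q.\label{Q}
\end{gather}
\end{lemma}

\begin{proof}
Since $\alpha\ne0$, the vectors $\zz,\bar\zz$ form a basis of $\mathbb C^2$. If a derivative of $\zz$ equals $A\zz+B\bar\zz$, the same derivative of $\alpha$ equals $2\alpha\Re A$. This gives \eqref{frame}. Differentiating \eqref{frame} in $t$, we get
\[
\zz_\xi=\bigl(-\mu_t+i(m-\mu^2+V)\bigr)\zz+iQ_t\bar\zz .
\]
Hence $\alpha_\xi=-2\mu_t\alpha$, and so $\mu_{tt}=0$. The remaining equations are the coefficients of $\zz$ and $\bar\zz$ in $\zz_{t\xi}=\zz_{\xi t}$.
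\end{proof}

For the rest of the section $V=0$.

\begin{lemma}\label{l2}
We have $Q=qe^{i\Theta}$, where $q=q_1t+q_0$ is complex, $\Theta=\frac12\Theta_2t^2+\Theta_1t$ is real, and the coefficients depend only on $\xi,\eta$.
\end{lemma}

\begin{proof}
Let $Q\ne0$. By \eqref{mu}, $m$ is a polynomial in $t$ of degree at most $2$. Put $J=\Im(\bar QQ_t)$. Equation \eqref{Q} gives $m_\xi=2\mu m_t-2J_t$, so $J$ is a polynomial of degree at most $3$, and at most $1$ if $m_t=0$. Hence $P=Q_t/Q=(m_t+2iJ)/(2m)$ is rational in $t$. By \eqref{Q},
\[
P_\xi=\bigl(i(P_t+P^2)+2\mu P+2i(m-\mu^2)\bigr)_t .
\]
At a complex pole of $P$ of order $n$, the functions $P_\xi$ and $(\mu P)_t$ have poles of order at most $n+1$. So $P_t+P^2$ has a pole of order at most $n$. This forces $n=1$ and residue $1$.

Thus $P=\sum_j(t-t_j)^{-1}+P_0$ with $P_0$ a polynomial. Since $2\Re P=m_t/m$, the polynomial $m$ is proportional to $\prod_j|t-t_j|^2$ and $P_0$ is purely imaginary. So there is at most one pole, and the bounds on $\deg J$ give $\deg P_0\le1$.
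\end{proof}

If $\mu_t=0$, then $\alpha=\alpha(\eta)$, and a change of $\eta$ makes $\alpha=1$. This is the case solved in \cite{Sh}. We turn to the other case.

\begin{lemma}\label{l3}
Let $\mu_t\ne0$. For fixed $\xi,\eta$, the real span of $\varphi$ and $\psi$, as functions of $t$, has a basis of one of the following types, with $C\in\mathbb C\setminus\{0\}$:
\begin{enumerate}[(I)]
\item $Ce^{i\Theta/2}$ and $\pi(t)e^{i\Theta/2}$, where $\Theta_2\ne0$ and $\pi$ is a polynomial of degree $1$ or $2$;
\item $Ce^{\lambda t}$ and $C(t+b)e^{-\bar\lambda t}$, where $\lambda,b\in\mathbb C$ and $\Re\lambda\ne0$;
\item $Ce^{ikt}$ and $C\bigl(\frac12(t-t_0)^2+ib\bigr)e^{ikt}$, where $k,t_0,b\in\mathbb R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiate the first component of \eqref{frame} in $\eta$ and the second in $\xi$. Since $\varphi_\eta=\psi_\xi$, we obtain
\begin{equation}\label{star}
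i\mu_\eta\varphi+Q_\eta\bar\varphi=i\mu_\xi\psi+Q_\xi\bar\psi .
\end{equation}
If $Q\equiv0$, this gives $\mu_\xi=0$, and then \eqref{mu} gives $\mu_t=0$. So $Q\ne0$.

Put $\nu=\mu-\Theta_t/2$ and $\Delta=|q|^2-\nu^2$. The functions $\zeta^1=e^{-i\Theta/2}\varphi$ and $\zeta^2=e^{-i\Theta/2}\psi$ solve
\[
\zeta_t=\cU\zeta:=i\nu\zeta+q\bar\zeta .
\]
Identify $\mathbb C$ with $\mathbb R^2$. Then $\cU=\cU_1t+\cU_0$ is a nonzero real traceless matrix with $\det\cU=-\Delta$, and $\det(\zeta^1,\zeta^2)=\alpha$. The components of every solution are entire functions of $t$.

Suppose that $\cU_1$ is nonzero and singular. Then in a suitable real basis
\begin{equation}\label{tri}
\cU=\begin{pmatrix}a&t+b\\c&-a\end{pmatrix},\qquad \Delta=a^2+c(t+b),
\end{equation}
and the second component $f$ of any solution satisfies $f_{tt}=\Delta f$.

Substituting $Q=qe^{i\Theta}$ into \eqref{Q} gives
\[
q_\xi=2(\mu-\Theta_t)q_1-\Theta_2q+i\bigl(2\Delta-\tfrac12\Theta_t^2-\Theta_\xi\bigr)q .
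\]
By comparison of degrees, the last bracket does not depend on $t$. Therefore
\begin{equation}\label{Th}
\Theta_{t\xi}=2\Delta_t-\Theta_2\Theta_t,\qquad (|q_1|^2)_\xi=4(\nu_t-\Theta_2)|q_1|^2 .
\end{equation}
Together with \eqref{mu} this yields $\nu_{t\xi}=2|q_1|^2-2\Theta_2\nu_t$, and hence $\Delta_{tt\xi}=-4\Theta_2\Delta_{tt}$. If $\Theta_{2\xi}\equiv0$, then $2\Delta_{tt}=\Theta_2^2$ is independent of $\xi$, so $\Theta_2^3=0$. We conclude that
\begin{equation}\label{deg}
\Theta_{2\xi}\equiv0\quad\Longrightarrow\quad \Theta_2=\Delta_{tt}=0,\quad |q_1|=|\mu_t|\ne0 .
\end{equation}

\emph{Case $\Theta_\xi\equiv0$.} By \eqref{deg} and \eqref{Th}, the matrix $\cU$ has the form \eqref{tri} with $c=0$. Integrating this triangular system gives type (II) with $\lambda=a+i\Theta_1/2$ if $a\ne0$, and type (III) if $a=0$.

\emph{Case $\Theta_\xi\not\equiv0$.} Write \eqref{star} as $\mathsf A\zeta^1=\mathsf B\zeta^2$, where
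\[
\mathsf A\zeta=i\mu_\eta\zeta+(q_\eta+i\Theta_\eta q)\bar\zeta,\qquad
\mathsf B\zeta=i\mu_\xi\zeta+(q_\xi+i\Theta_\xi q)\bar\zeta .
\]
By \eqref{deg}, $\deg\Theta_\eta\le\deg\Theta_\xi$ and $\deg(\Theta_\xi q)\ge2$. So the leading coefficient of $\mathsf B$ is invertible, and the corresponding coefficient of $\mathsf A$ is a real multiple of it. Hence $\zeta^2=\cT\zeta^1$, where $\cT=\mathsf B^{-1}\mathsf A$ is a real rational matrix that tends to a real scalar as $t\to\infty$.

Differentiation gives $(\cT_t-[\cU,\cT])\zeta^1=0$. If $\cT_t=[\cU,\cT]$, then $\cT$ is entire, and so equals that scalar by Liouville's theorem. This contradicts $\alpha\ne0$.

So $\zeta^1$ lies in the kernel of a nonzero rational matrix. Thus $\zeta^1=g(t)v(t)$, where $v$ is a polynomial vector with coprime components and $g$ is an entire scalar function. From $\alpha=g^2\det(v,\cT v)$ we see that $g^2$ is rational, so $g$ is a polynomial. Then $\zeta^1$ is a polynomial, and so is the entire rational function $\zeta^2$.

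The leading coefficient of $\cU$ annihilates that of $\zeta^1$, so it is singular. If $\cU_1=0$, then $\cU$ is a constant nilpotent matrix. If $\cU_1\ne0$, then \eqref{tri} holds and $f_{tt}=\Delta f$ has a nonzero polynomial solution, whence $a=c=0$. In both cases $\Delta=0$, and there is a basis consisting of a constant solution and a solution of degree $1$ or $2$. Finally, $\Theta_2\equiv0$ would give $\Theta_\xi\equiv0$ by \eqref{Th}. We have type (I).
\end{proof}

To state the outcome, introduce for $\xi>0$ the fundamental solution and its Fresnel integral,
\[
G(t,\xi)=\xi^{-1/2}e^{it^2/(4\xi)},\qquad F(t,\xi)=\int_0^tG(t',\xi)\,dt' .
\]
The functions $G$, $F$ and $tF+2i\xi G$ solve $f_\xi=if_{tt}$, and $(tF+2i\xi G)_t=F$.

\begin{theorem}\label{t1}
Near every point of an open dense set, a plane solution of \eqref{main} is of one of two kinds. Either $\rho$ is a function of $p$, and the particles move as in one of the constant-density solutions of \cite{Sh}. Or, up to the group $\Gamma$, the motion is one of the following:
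\begin{align*}
\mathbf{1.}\ \ z&=e^{i\eta}\bigl(\tfrac12t^2+i\xi\bigr)+i\!\int\!\bigl(b_1(\eta)t+b_0(\eta)\bigr)e^{i\eta}d\eta, &\alpha&=\xi;\\
\mathbf{2.}\ \ z&=\tfrac1{24}t^4+\tfrac12(c+i\xi)t^2+\tfrac12(c+i\xi)^2+i\eta, &\alpha&=-\xi;\\
\mathbf{3.}\ \ z&=e^{i(t-\xi)}\bigl(\tfrac12(t-2\xi+2i)^2+c+i(\xi+\eta)\bigr), &\alpha&=\xi+\eta;\\
\mathbf{4.}\ \ z&=e^{it}\bigl(\eta e^{t-2\xi}+(t-2\xi+i(1-2\xi))e^{2\xi-t}\bigr), &\alpha&=4\xi;\\
\mathbf{5.}\ \ z&=(t+ic)F(t-\eta,\xi)+2i\xi\,G(t-\eta,\xi), &\alpha&=\eta/\xi;\\
\mathbf{6.}\ \ z&=(e^{i\eta}+2ic\xi)\,G(t,\xi)+ct\,F(t,\xi), &\alpha&=\frac{2c\xi\sin\eta-1}{2\xi^2}.
\end{align*}
Here $b_0,b_1$ are arbitrary real functions and $c$ is a real constant. Conversely, each formula solves \eqref{lag} wherever $\alpha\neq0$.
\end{theorem}

\begin{proof}
The converse is checked by substitution. Let $\mu_t\ne0$. The derivatives $z_\xi=\varphi$, $z_\eta=\psi$ and $z_{tt}=-i\varphi$ determine $z$ up to a Galilean transformation. So it suffices to find $\varphi$ and $\psi$. They satisfy $\varphi_\eta=i\psi_{tt}$.

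Suppose a solution of $f_\xi=if_{tt}$ is, for each $\xi$, a sum of terms $\pi e^E$ with polynomials $\pi,E$ in $t$ and $\deg E\le2$. Then each term is a solution, and its coefficients obey ordinary differential equations in $\xi$. Such a solution is therefore determined by its value at one $\xi$. This lets us write the bases of Lemma \ref{l3} with parameters depending only on $\eta$. Note also that the shift $\xi\to\xi+f(\eta)$ adds $f'\varphi$ to $\psi$.

\emph{Type} (I). After a shift of $\xi$ and possibly a reflection, $\varphi$ and $\psi$ are combinations of $G,G_t,G_{tt}$, evaluated at $(t-t_0(\eta),\xi)$, with coefficients depending on $\eta$. The equation $\varphi_\eta=i\psi_{tt}$ shows that the polynomial factor of $\psi$ has lower degree than that of $\varphi$. By Lemma \ref{l3} it has degree $0$. So $\psi=BG$ and $\varphi=A_2G_{tt}+A_1G_t+A_0G$, where
\[
t_0'A_2=0,\qquad A_2'-t_0'A_1=iB,\qquad A_1'=t_0'A_0,\qquad A_0'=0 .
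\]
The condition $\alpha_t=0$ reads $\Im(\bar A_2B)=\Re(\bar A_1B)=0$.

If $A_2\ne0$, then $t_0,A_0,A_1$ are constant and $A_2'/A_2$ is imaginary and nonzero. Taking $\arg A_2$ as $\eta$, we get $B=A_2=|A_2|e^{i\eta}$ with $|A_2|$ constant, and then $A_1=0$. This is family 6.

If $A_2=0$, then $t_0'\ne0$, and we take $t_0=\eta$. Since $\alpha=\Im(\bar A_0B)/\xi$, we have $A_0\ne0$. After a shift of time, $A_1=A_0(\eta+ic)$ and $B=iA_1$. This is family 5.

\emph{Types} (II) \emph{and} (III). Put $e_\lambda=\exp(\lambda t+i\lambda^2\xi)$. Then
\[
\varphi=C(a_1Y_1+a_2Y_2),\qquad \psi=C(d_1Y_1+d_2Y_2),
\]
with real $a_j(\eta),d_j(\eta)$, where respectively
\begin{align*}
Y_1&=e_\lambda,& Y_2&=(t-2i\bar\lambda\xi+b)\,e_{-\bar\lambda};\\
Y_1&=e_{ik},& Y_2&=\bigl(\tfrac12(t-t_0-2k\xi)^2+i(\xi+b)\bigr)e_{ik}.
\end{align*}

Let $a_2=0$, so that $d_2\ne0$. In type (II), $\psi_{tt}$ contains $e_{-\bar\lambda}$ and $\varphi_\eta$ does not, which is impossible. In type (III), comparison of degrees gives $k=0$, so $z_{ttt}=0$. Then $z=A(\frac12t^2+i\xi)+B_1t+B_0$, with coefficients depending on $\eta$, and $\alpha=-\Re(\bar Az_\eta)$. The conditions $\alpha_t=0$ and $\alpha_\xi\ne0$ say that $|A|$ is constant, $\Re(\bar AB_1')=0$ and $A'\ne0$. We may take $A=e^{i\eta}$, and a shift of $\xi$ removes $\Re(\bar AB_0')$. This is family 1.

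Let $a_2\ne0$. A shift of $\xi$ makes $d_2=0$, and we absorb $a_2$ into $C$. Then $d_1\ne0$.

In type (II), the equation $\varphi_\eta=i\lambda^2\psi$ shows that $\lambda,C,b$ are constant and that $a_1'=i\lambda^2d_1$. Hence $\lambda^2$ is imaginary. Using $\Gamma$ we make $\lambda=1+i$, take $-a_1$ as $\eta$, and fix $b$ by constant shifts of $t$ and $\xi$. This is family 4.

In type (III), the equation $\varphi_\eta=-ik^2\psi$ shows that $k,C,t_0,a_1$ are constant and that $b'=-k^2d_1$. If $k=0$, we make $b=t_0=0$ and $d_1=1$, and obtain family 2. If $k\ne0$, we make $k=1$, $t_0=0$ and $b=\eta$, and obtain family 3.
\end{proof}

\section{Properties of the plane solutions}

\textbf{1.} Every isobar may be taken as a free boundary. Adding a term proportional to $t^2$ to $z$ gives the classification in a uniform gravitational field. The isobars are straight lines in family 1 and parabolas in family 2. In family 6 with $c=0$, the particles move on concentric circles with constant angular acceleration.

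\textbf{2.} By \eqref{frame}, the vorticity is $2\mu$. It is therefore a linear function of time in each particle. In the six new families it is not constant.

\textbf{3.} Take $\eta=p$, so that $\rho=1/\alpha$. From \eqref{mu} and Lemma \ref{l2},
\[
\rho_{\xi\xi}=4m_{tt}\rho=8|q_1|^2\rho\ge0 .
\]
By continuity, $\rho_{\xi\xi}\geq0$ wherever $\nabla p\ne0$. So \emph{the density is a convex function of $\xi$ along each isobar}. In particular, it is constant on every closed isobar, and on every periodic isobar of a spatially periodic motion. For such vortices and waves, Dubreil-Jacotin's relation $\rho=\rho(p)$ is necessary.

\textbf{4.} A solution in space that does not depend on $x_3$ consists of a plane solution and an arbitrary function $u_3(\xi,\eta)$. Theorem \ref{t1} lists these solutions too.

\section{Steady motions in space}

For steady flows, replacing $\uu$ by $\sqrt\rho\,\uu$ reduces \eqref{main} to the case $\rho=1$ \cite{MP}. We assume $\rho=1$ from now on. The link with the binormal flow used below is due to Schief \cite{Sc}, and the function $\varphi$ is Hasimoto's \cite{Ha}.

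Since $\nabla p\ne0$, we have $\uu\ne0$. By Bernoulli's law, $\alpha=|\uu|^{-2}$ is constant on streamlines. Let $T,N,\kappa,\tau$ be the unit tangent, principal normal, curvature and torsion of the streamlines, and put $\eta=-p$. The momentum equation reads $\kappa N=\alpha\nabla\eta$. So the streamlines are geodesics of the isobaric surfaces.

Choose geodesic coordinates $s,\xi$ on these surfaces, with $\xx_s=T$ and $\xx_\xi\perp T$. Incompressibility says that $|\xx_\xi|/\kappa$ does not depend on $s$. We can therefore choose $\xi$ so that
\begin{equation}\label{lia}
|\xx_s|=1,\qquad \xx_\xi=\xx_s\times\xx_{ss},\qquad \xx_\eta\cdot\xx_{ss}=\alpha(\xi,\eta)>0 .
\end{equation}
Conversely, a solution of \eqref{lia} has Jacobian $-\alpha$, and $\uu=\alpha^{-1/2}\xx_s$, $p=-\eta$ is a steady solution of \eqref{main}. The vector fields $\partial_s$ and $\partial_\xi$ do not depend on the choice of coordinates.

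Take a normal frame that is parallel along the streamlines. Use it to write normal vectors as complex numbers, so that the operator $T\times$ is multiplication by $i$. Define $\varphi$, $a$, $w$ by
\[
T_s=\varphi,\qquad \xx_\eta=aT+w .
\]
Then $|\varphi|=\kappa$, $(\arg\varphi)_s=\tau$ and $\xx_\xi=i\varphi$.

\begin{lemma}\label{l4}
Put $V=\frac12|\varphi|^2$. For a suitable frame and a real function $\Lambda$,
\begin{gather}
\varphi_\xi=i\varphi_{ss}+iV\varphi,\label{nls}\\
a_s=\Re(\bar\varphi w)=\alpha,\qquad \varphi_\eta=(w_s+a\varphi)_s+i\Lambda\varphi,\qquad \Lambda_s=\Im(\bar\varphi w_s),\label{seta}\\
w_\xi=iw_{ss}+iVw+i\alpha\varphi,\qquad a_\xi=\Im(\bar\varphi_sw-\bar\varphi w_s).\label{xieta}
\end{gather}
Conversely, every solution of these equations with $\alpha>0$ and $\alpha_s=0$ comes locally from a solution of \eqref{lia}.
\end{lemma}

\begin{proof}
For each coordinate derivative $\partial$, the derivative of a vector $fT+g$ with normal part $g$ has the form
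\[
\nabla(fT+g)=\bigl(\partial f-\Re(\bar\sigma g)\bigr)T+\partial g-i\omega g+f\sigma ,
\]
where $\sigma$ is the derivative of $T$ and $\omega$ is real. For $\partial_s$ we have $(\sigma,\omega)=(\varphi,0)$. The operator $\nabla$ commutes with $\nabla_s$ if and only if
\[
\partial\varphi-i\omega\varphi=\sigma_s,\qquad \omega_s=\Im(\bar\varphi\sigma).
\]
For $\partial_\xi$, the equality $\xx_{s\xi}=\xx_{\xi s}$ gives $\sigma=i\varphi_s$. Then $\omega_s=V_s$, and rotating the frame by an angle independent of $s$ makes $\omega=V$. This gives \eqref{nls}. For $\partial_\eta$, the equality $\xx_{s\eta}=\xx_{\eta s}$ gives $a_s=\Re(\bar\varphi w)$ and $\sigma=w_s+a\varphi$. With $\Lambda=\omega$ we get \eqref{seta}. Equations \eqref{xieta} are the components of $\xx_{\xi\eta}=\xx_{\eta\xi}$.

Conversely, define $\nabla_s,\nabla_\xi,\nabla_\eta$ by these formulas. The equations say that $\nabla_s$ commutes with the other two operators, and that $T$, $i\varphi$, $aT+w$ satisfy the three cross-derivative conditions. Apply $\nabla_s$ once and twice to $\nabla_\xi(aT+w)=\nabla_\eta(i\varphi)$. This shows that the skew operator $[\nabla_\xi,\nabla_\eta]$ annihilates both $T$ and $\varphi$, so it is zero. Hence the frame, and then $\xx$, can be found by integration.
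\end{proof}

Choose $\ell(\xi,\eta)$ with $\ell_\xi=\alpha$, and put $\psi=iw+\ell\varphi$. Then $\psi_\xi=i\psi_{ss}+iV\psi$ and $\Im(\bar\varphi\psi)=\alpha$. So Lemma \ref{l1} applies, with $s$ in place of $t$. With $R=\kappa^2/4$ and $c=m+R$, it gives
\begin{equation}\label{c}
\alpha_\xi=-2\mu_s\alpha,\qquad \mu_{ss}=0,\qquad \mu_\xi+2\mu\mu_s=2c_s,\qquad m=(\kappa_s/\kappa)^2+(\tau-\mu)^2 .
\end{equation}
From \eqref{xieta} and \eqref{frame} we get $a_\xi=-2\alpha\mu$. Since $T\cdot d\xx=ds+a\,d\eta$, this means $2\mu=T\cdot\operatorname{curl}T$. Thus $\mu$, $m$ and $c$ are defined globally.

\begin{lemma}\label{l5}
Let $\alpha_\xi=0$ on a connected open part $\Sigma$ of an isobaric surface. Then there is a constant $v$ such that $\partial_\xi+v\partial_s$ annihilates $\kappa$ and $\tau$ on all of $\Sigma$.
\end{lemma}

\begin{proof}
Here $\mu_s=0$ and $2c_s=\mu_\xi$, so $c$ is linear in $s$. The operator $\cD=\partial_\xi+2\mu\partial_s$ commutes with $\partial_s$. Define $\theta$ locally by $\theta_s=\mu$, $\theta_\xi=2c-\mu^2$, and put $f=\frac12e^{-i\theta}\varphi$, $g=e^{-2i\theta}Q$. By \eqref{frame}, \eqref{Q} and \eqref{nls},
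\begin{equation}\label{fg}
f_s=g\bar f,\qquad \cD f=if_{ss}-2imf,\qquad \cD g=ig_{ss}-2img,
\end{equation}
with $|f|^2=R>0$ and $|g|^2=m$.

Put $W=\bar ff_s=\bar f^2g$ and $U=\bar gg_s$. Below, the subscripts $1$ and $2$ on $W,U,P$ denote real and imaginary parts. Let $j=W_2+U_2$, so that $W+U=\frac12c_s+ij$. The mass and momentum laws for $f$ are
\[
\cD|f|^2=-2W_{2s},\qquad \cD W_2=\bigl(\tfrac12(|f|^2)_{ss}-2|f_s|^2\bigr)_s-2m_s|f|^2,
\]
and the same laws hold for $g$ and $U_2$. Adding them, we get
\begin{equation}\label{laws}
\cD c=-2j_s,\qquad \tfrac12\cD j=-\bigl(|g_s|^2+Rm\bigr)_s-cm_s .
\end{equation}
In particular, $j$ and $\cD j$ are polynomials in $s$.

In Steps 1--3 we work where $g\ne0$, and put $P=g_s/g=U/m$. From $W=\bar f^2g$,
\begin{equation}\label{WU}
W_s=2Rm+WP,\qquad U_s=ij_s-2Rm-WP .
\end{equation}
Hence $(|g_s|^2)_s=(|U|^2/m)_s=2j_sP_2-2Rm_s-c_s|P|^2$, and \eqref{laws} becomes
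\begin{equation}\label{key}
c_s\bigl(|P|^2-m\bigr)-2j_sP_2=\tfrac12\cD j .
\end{equation}

\emph{Step 1: $c_s=0$.} Fix $\xi$ and suppose that $c_s\ne0$. The pair $f,g$ solves the system
\[
f_s=g\bar f,\qquad g_s=\bigl(\tfrac12c_s+ij-\bar f^2g\bigr)/\bar g ,
\]
which is real analytic for $g\ne0$. Extend the solution to its maximal interval. By analyticity, the identities $|f|^2+|g|^2=c$ and \eqref{key} persist. On a bounded interval, the first identity bounds $f$ and $g$. The second then bounds $P$, so $g$ stays away from zero. The solution therefore exists for all real $s$, and $c>0$ on $\mathbb R$. This is impossible for a nonconstant linear function. So $c_s=\mu_\xi=0$.

\emph{Step 2: $j_s=0$.} Now $j_s=-c_\xi/2$ does not depend on $s$. Suppose that it is nonzero. By \eqref{key}, $P_2$ is linear in $s$. We have $W=-\frac12m_s+i(j-mP_2)$. The imaginary part of the second equation in \eqref{WU} then reads $mP_{2s}=j_s-jm_s/(2m)$. It follows that $(j^2/m)_s=2jP_{2s}$, that is,
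\[
m=\frac{j^2}{k_1j^2+k_2},\qquad k_1=P_{2s}/j_s,
\]
with $k_1,k_2$ independent of $s$. The relation $|W|^2=R^2m$ becomes an identity between rational functions of $s$:
\[
\tfrac14m_s^2+(j-mP_2)^2=m(c-m)^2 .
\]
If $k_1k_2\ne0$, then at a pole of $m$ the two sides have poles of orders $4$ and $3$. If $k_1=0$, the two sides have degrees at most $4$ and exactly $6$. If $k_2=0$, then $m$, $R$ and $W\neq0$ are independent of $s$. By \eqref{WU} so is $P$, which gives $k_1=0$, although $k_1=1/m$. Each case is impossible. Thus $c$ is locally constant, and so is $j$, by \eqref{key}.

\emph{Step 3.} Put $h=(j-2W_2)/m$. Then $U+\bar W=ihm$, that is,
\begin{equation}\label{rod}
g_s+f^2=ihg .
\end{equation}
Now \eqref{WU} gives $W_{2s}=hW_1=-hm_s/2$, whence $h_s=0$. From \eqref{fg} and \eqref{rod},
\[
(\cD+h\partial_s)f=-icf .
\]
So $\cD+h\partial_s$ annihilates $R$ and $W$. It then annihilates $m$, $h$ and $\tau=\mu+W_2/R$. Thus $h$ is locally constant, and $v=2\mu+h$ has the required property.

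\emph{Step 4: zeros of $g$.} On an open set where $g=0$, we have $\kappa_s=0$, $\tau=\mu$ and $c=R$. Hence $\mu_\xi=2c_s=0$ and $c_\xi=-2W_{2s}=0$. So $dc=d\mu=0$ on a dense set, and $c,\mu$ are constant on $\Sigma$. If $g\equiv0$ on $\Sigma$, any $v$ will do.

Otherwise, fix a value $h$ from Step 3. Let $O$ be the set of points near which \eqref{rod} holds with this value. It is open and nonempty, and it contains its limit points at which $g\ne0$. At a limit point with $g=0$ we have $g_s=-f^2\ne0$. So the nearby zeros of $g$ lie on a smooth curve, and \eqref{rod} holds on its two sides with constants $h_\pm$. One of these constants is $h$. Differentiating \eqref{rod} gives $g_{ss}+2ff_s=ih_\pm g_s$ at the limit point, so $h_+=h_-$. Thus $O$ is closed, and $O=\Sigma$.
\end{proof}

So the streamlines on $\Sigma$ are the curves that move rigidly under the binormal flow, which were described by Kida \cite{Ki}. It remains to compare different isobaric surfaces.

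\begin{theorem}\label{t2}
Let $\uu,p$ be a $C^\infty$ steady solution of \eqref{main} with $\rho=1$, in a connected open set $\Omega\subset\mathbb R^3$ where $\nabla p\ne0$.
\begin{enumerate}[(a)]
\item Suppose $\nabla|\uu|\times\nabla p=0$. Then near every point of an open dense set the flow is invariant under a one-parameter group of translations, rotations or screw motions.
\item Suppose $\Omega$ is a union of compact isobaric surfaces. Then these are tori of revolution with a common axis, $|\uu|$ is constant on each of them, and the flow is axisymmetric in $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (a), $\alpha_\xi=0$ by hypothesis. In case (b), the streamlines are complete, and $\mu$ is bounded and linear in $s$ along them. So $\mu_s=0$, and again $\alpha_\xi=0$.

Let $\mathcal L=\partial_\xi+v\partial_s$ be given by Lemma \ref{l5}. Both fundamental forms of an isobaric surface are expressed through $\kappa,\tau$ and their derivatives, so $\mathcal L$ preserves them. By Bonnet's theorem, $\mathcal L\xx=K(\xx)$ for a unique nonzero Killing field $K(\xx)=\mathbf a(\eta)\times\xx+\mathbf b(\eta)$. Also $\mathcal LN=\mathbf a\times N$.

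Near a surface on which $Q\not\equiv0$, both $v$ and $K$ depend smoothly on $\eta$. Put $K'=\mathbf a'\times\xx+\mathbf b'$. Differentiating $\mathcal L\xx=K(\xx)$ in $\eta$ and multiplying by $N$, we get
\[
K'\cdot N=\mathcal L(\xx_\eta\cdot N)=\mathcal L(\alpha/\kappa)=0 .
\]
So $K'$ is also tangent to the surface. Suppose the Killing fields tangent to each surface form a one-dimensional space. Then $K'$ is proportional to $K$, and one fixed Killing field equals $\lambda(\eta)\mathcal L$. This field commutes with $\partial_s$ and annihilates $\alpha$ and $\eta$. Hence it preserves $\uu$ and $p$.

(a) A surface tangent to two independent Killing fields is part of a plane, a sphere or a circular cylinder. The geodesics of such surfaces have constant curvature. So the argument above applies near any point with $\kappa_s\ne0$, where also $Q\ne0$ by \eqref{c}.

If $\kappa_s=0$ on an open set, then $\kappa_\xi=0$ there by Lemma \ref{l5}. Equation \eqref{nls} gives $(\kappa^2)_\xi=-2(\kappa^2\tau)_s$, so $\tau_s=0$, and then $\tau_\xi=0$. The isobaric surfaces are thus circular cylinders, each filled with congruent helices or circles. Since $|\nabla p|=\kappa/\alpha$ is constant on each cylinder, the cylinders are parallel surfaces, hence coaxial. The flow is invariant under rotation about their axis.

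(b) No compact surface has $Q\equiv0$, since it would be a cylinder. The Killing fields tangent to a compact surface fix its centroid, so they form a subalgebra of $\mathfrak{so}(3)$. The surface carries the nowhere zero field $T$, so it is a torus and not a sphere. The subalgebra is therefore one-dimensional. By the argument above, the axis is locally constant in $\Omega$, hence constant.
\end{proof}

\section{Exact solutions without symmetry}

We now construct steady flows with $\alpha_\xi\ne0$. They are spatial analogues of family 5: as there, $\varphi$ is a linear function times the exponential of an imaginary quadratic.

Consider five real variables $y$, $L>0$, $\alpha>0$, $k$, $n$, and put $\vartheta=ky+n$. Define three vector fields by
\begin{align*}
\partial_s&=\frac1L\,\partial_y,\qquad\qquad
\partial_\xi=-\frac{2\vartheta}{L}\,\partial_y+2k\,\partial_L-\frac{2k\alpha}{L}\,\partial_\alpha+\frac{\alpha}{L}\,\partial_k,\\
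Z&=\Bigl((n^2-k^2)y-2nk-\frac kL\Bigr)\partial_y+L(k^2-n^2-\alpha)\,\partial_L+2\alpha(\alpha-n^2)\,\partial_\alpha\\
&\qquad+k(2\alpha+k^2-n^2)\,\partial_k+2n(\alpha+k^2)\,\partial_n .
\end{align*}
The functions $E=\alpha+k^2$, $\alpha L$ and $n$ are annihilated by $\partial_s$ and $\partial_\xi$. Moreover,
\begin{equation}\label{Z}
ZE=2E(E-n^2),\quad Z(\alpha L)=(E-3n^2)\alpha L,\quad Zn=2nE,\quad Z\vartheta=2\alpha\vartheta-\frac{k^2}{L}.
\end{equation}
The commutators are
\begin{equation}\label{br}
[\partial_s,\partial_\xi]=0,\qquad [Z,\partial_s]=\alpha\,\partial_s,\qquad [Z,\partial_\xi]=\alpha\,\partial_\xi+\alpha\Bigl(\frac1L-2\vartheta\Bigr)\partial_s .
\end{equation}
Indeed, by \eqref{Z} both sides of each equality vanish on $E$, $\alpha L$ and $n$. So it suffices to check the equalities on $y$ and $L$, which is a short calculation.

By Frobenius' theorem, a three-dimensional analytic integral manifold passes through any point with $kn\ne0$. By \eqref{br}, it has local coordinates $s,\xi,\eta$ in which $\partial_s,\partial_\xi$ are coordinate fields and $Z\eta=1$. Write $\partial_\eta=Z+a\partial_s+\ell\partial_\xi$. Then \eqref{br} gives
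\begin{equation}\label{al}
a_s=\ell_\xi=\alpha,\qquad \ell_s=0,\qquad a_\xi=\alpha(1/L-2\vartheta).
\end{equation}
Put $V=\frac12\alpha(1+y^2)$. The equations $\Theta_s=\vartheta$, $\Theta_\xi=V-\vartheta^2$ are compatible; choose an analytic solution $\Theta$. Set
\begin{equation}\label{sol}
\begin{gathered}
\chi=\sqrt\alpha\,e^{i\Theta},\qquad \varphi=(y+i)\chi,\qquad w=i\chi+i\ell\varphi,\\
\Lambda=\Lambda_0+\ell V,\qquad \Lambda_0=Z\Theta+k^2y+2nk .
\end{gathered}
\end{equation}

\begin{theorem}\label{t3}
Formulas \eqref{sol} define a real analytic steady solution of \eqref{main} with $\rho=1$ and $\nabla p\ne0$ in an open subset of $\mathbb R^3$. No one-parameter group of similarities of $\mathbb R^3$ preserves its family of streamlines, even locally. In particular, the flow has no translational, rotational or helical symmetry.
\end{theorem}

\begin{proof}
We check the equations of Lemma \ref{l4}. We have $|\varphi|^2=2V$ and $i\chi_{ss}=-(k/L+i\vartheta^2)\chi$. So $\chi_\xi=i\chi_{ss}+iV\chi$. Since $y_{ss}=0$ and $y_\xi=-2\vartheta y_s$, the function $\varphi$ satisfies the same equation. This is \eqref{nls}. Next,
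\[
\Re(\bar\varphi w)=\alpha,\qquad \Im(\bar\varphi_sw-\bar\varphi w_s)=\alpha(1/L-2\vartheta).
\]
With \eqref{al}, these facts give \eqref{xieta} and the first equation of \eqref{seta}.

By \eqref{nls} and \eqref{al}, the other two equations of \eqref{seta} reduce to
\[
Z\varphi=i\chi_{ss}+(\alpha+i\Lambda_0)\varphi,\qquad \Lambda_{0s}=\alpha\vartheta .
\]
After division by $\chi$, the first becomes
\[
Zy-n^2(y+i)=-k/L-i\vartheta^2+(iy-1)(k^2y+2nk),
\]
which holds by the definitions of $Z$ and $\vartheta$. For the second, \eqref{br} and \eqref{Z} give $\Lambda_{0s}=Z\vartheta-\alpha\vartheta+k^2/L=\alpha\vartheta$. Lemma \ref{l4} now yields the flow.

Along a streamline, $y_s=1/L$, the other four variables are constant, and
\[
\kappa^2=\alpha(1+y^2),\qquad \tau=ky+n-\frac1{L(1+y^2)} .
\]
So the shape of the streamline through a point determines all five variables there. The three functions $y$, $\alpha L^2$ and $n^2/E$ are unchanged by similarities.

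These three functions are independent. Of the three, $\partial_s$ changes only $y$. The field $\partial_\xi$ fixes $n^2/E$, while $\partial_\xi(\alpha L^2)=2k\alpha L\ne0$. Finally, $Z\log(n^2/E)=2(E+n^2)\ne0$. The generator of a group of similarities preserving the streamlines annihilates all three functions, so it is zero.
\end{proof}

\section{Remarks on the paper of Peralta-Salas and Slobodeanu}

Theorem 1.1 of \cite{PS} concerns steady flows with $\uu\cdot\nabla p=0$ that are analytic in a smooth bounded domain, $C^1$ up to the boundary and tangent to it. The Bernoulli function is assumed locally constant on the boundary, with nonzero gradient there. The conclusion is that the flow is axisymmetric and that the section of the domain is bounded by convex curves. That paper also discusses an earlier claim of Palumbo and Balzano.

Two ingredients of Section 3 have counterparts in \cite{PS}. The first is the use of $\uu\cdot\operatorname{curl}\uu$ along closed streamlines to show that the speed is constant on the invariant tori. The second is a function corresponding to our $c$, together with the relation $2c_s=\mu_\xi$ when $\mu_s=0$.

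Theorem \ref{t2}(b) obtains the symmetry without analyticity; we do not treat convexity. It therefore applies directly to smooth compactly supported steady flows with $\uu\cdot\nabla p=0$, which are never analytic. For such a flow, each component of a regular level set of $p$ is a torus of revolution, and the flow is axisymmetric near it. Theorem \ref{t2}(a) needs no global assumption at all, and Theorem \ref{t3} shows that it becomes false without the condition on the speed.

We have not determined whether the construction of Section 4 gives all steady flows whose speed varies on the isobaric surfaces. This question and the unsteady problem in space remain open.

\end{document}
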